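\documentclass[12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cons}[theorem]{Corollary}
\newtheorem{exam}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{hyp}[theorem]{Conjecture}
\newtheorem{denote}[theorem]{Notation}
\newtheorem{defn}[theorem]{Definition}

\newenvironment{prf}{\par\noindent{\scshape Proof.}}{\hfill$\Box$\par\medskip}

\newcommand{\rk}{\operatorname{rk}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\om}{\omega}
\newcommand{\ph}{\varphi}
\newcommand{\ga}{\gamma}
\newcommand{\ol}{\overline}

\begin{document}

\title{Ahlswede--Aydinian--Khachatrian conjecture on $t$-intersecting
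families of bounded rank holds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the largest size of a $t$-intersecting family of $(0,1)$-vectors of
length $n$ and rank at most $k$ for all $n$, $k$ and $t$, which extends
Katona's intersection theorem of 1964 and proves a conjecture published by
Ahlswede, Aydinian and Khachatrian in 2003.
\end{abstract}

\section{Introduction}

This paper is about the following families of $(0,1)$-vectors.

\begin{defn}
Let $1\le t\le n$. A family $\cF\subseteq\{0,1\}^n$ is {\em $t$-intersecting}
if $\langle x,y\rangle\ge t$ for all $x,y\in\cF$, including $x=y$. Its
{\em rank} $\rk\cF$ is the rank over $\mathbb R$ of the matrix whose rows are
the members of $\cF$.
\end{defn}

The study of intersecting families goes back to Erd\H os, Ko and Rado
\cite{EKR}. Their question on the largest $t$-intersecting family in
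$\{0,1\}^n$ was answered by Katona. To state the answer, put
$B(M,i)=\sum_{l=0}^{i}\binom Ml$, so that $B(M,i)=0$ for $i<0$, and
$$
K(M,d)=\begin{cases}
B(M,d/2), & d\text{ even},\\
2B(M-1,(d-1)/2), & d\text{ odd}.
\end{cases}
$$
We pass to complements, so the parameter $d$ corresponds to $M-t$.

\begin{theorem}[Katona, \cite{Katona}] \label{th:katona}
Let $0\le d\le M-1$, and let $\cA$ be a family of subsets of an $M$-element
set such that $|A\cup A'|\le d$ for all $A,A'\in\cA$. Then
$|\cA|\le K(M,d)$.
\end{theorem}

Another line of research asks how many $(0,1)$-vectors with a given property
fit into a subspace of a given dimension. For vectors of constant weight this
was studied by Longstaff \cite{Longstaff} and Odlyzko \cite{Odlyzko}, and
settled by Ahlswede, Aydinian and Khachatrian \cite{AAK1}. The latter authors
went on to propose rank-constrained versions of the classical theorems of
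extremal set theory. The version of Katona's theorem is as follows.

\begin{problem}[Ahlswede, Aydinian, Khachatrian, \cite{AAK2,AAK3}] \label{p1}
For $1\le k,t\le n$ find the largest size $J_t(n,k)$ of a $t$-intersecting
family $\cF\subseteq\{0,1\}^n$ with $\rk\cF\le k$.
\end{problem}

They showed that $J_t(n,k)=2^{k-1}$ if $t\le n-k+1$. For larger $t$ the
candidate is a family whose matrix has $n-k+1$ equal columns.

\begin{denote} \label{not:D}
Let $n-k+2\le t\le n$. The family $\cD_{(n,k,t)}$ consists of all
$x\in\{0,1\}^n$ such that $x_1=\dots=x_{n-k+1}$ and
$$
\begin{cases}
x_1+\dots+x_n\ge (n+t)/2, & \text{if $n+t$ is even},\\
x_1+\dots+x_{n-1}\ge (n+t-1)/2, & \text{if $n+t$ is odd}.
\end{cases}
$$
\end{denote}

This family is $t$-intersecting and has rank at most $k$. Put $e=n-k$ and
$d=n-t$. Counting separately the vectors with $x_1=1$ and with $x_1=0$, we get
\begin{equation} \label{eq:D}
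|\cD_{(n,k,t)}|=K(k-1,d)+K(k-1,d-2e-2).
\end{equation}

\begin{hyp}[Ahlswede, Aydinian, Khachatrian, \cite{AAK2,AAK3}] \label{h1}
If $1\le k\le n$ and $n-k+2\le t\le n$, then $J_t(n,k)=|\cD_{(n,k,t)}|$.
\end{hyp}

For $k=n$ this is Katona's theorem. In \cite{AAK3} the conjecture is reduced
to a weighted intersection problem and is confirmed in several ranges of the
parameters, for instance when $t$ is large in comparison with $n-k$. As far as
we know, the general case has remained open.

We prove Conjecture \ref{h1} for all values of the parameters, and so complete
the solution of Problem \ref{p1}. It is convenient to work with the following
weighted statement. Here $[k]=\{1,\dots,k\}$ and $\om(A)=\sum_{i\in A}\om_i$.

\begin{theorem} \label{th:main}
Let $\om_1,\dots,\om_k$ be positive integers with sum $k+e$, and let
$0\le d\le k-2$. Let $\cG$ be a family of subsets of $[k]$ such that
$\om(A\cup A')\le d$ for all $A,A'\in\cG$. Then
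\begin{equation} \label{eq:main}
|\cG|\le K(k-1,d)+K(k-1,d-2e-2).
\end{equation}
\end{theorem}

The plan of the proof has a parallel in the work of Budrevich and Guterman \cite{BG}
on Kr\"auter's bound for the permanent of a $(-1,1)$-matrix of given rank.
They expand the permanent along a block of rows and record how many
submatrices of this block have each rank. The partial sums of this vector are
compared with those for a $k\times n$ matrix with $n-k+1$ equal columns. The
comparison gives a bijection between the terms of the two expansions, and a
monotone bound is summed along it. An exceptional term is estimated together
with several others.

We expand a family along the elements of weight greater than $1$. Slices of
the family take the place of submatrices, and a parameter called depth takes
the place of rank. The main difficulty is that, for $t$ close to $n-k$, many
terms can be exceptional. We show that each of them is compensated by a term
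from the middle of the expansion.

Section \ref{S2} fixes the notation, and Section \ref{S3} collects
inequalities for binomial sums. Section \ref{S4} reduces Conjecture \ref{h1}
to Theorem \ref{th:main} with even $d$. Slices and their depths are studied in
Section \ref{S5}. In Section \ref{S6} we compare depth vectors and prove the
bound when there are more than $d$ elements of weight $1$. Section \ref{S7}
treats the remaining case and concludes the proof.

\section{Definitions and Notations} \label{S2}

\begin{defn}
Let positive integer weights $\om_i$ be given. A family of sets is a
{\em $d$-union family} if $\om(A\cup A')\le d$ for any two of its members,
not necessarily distinct. An element $i$ is {\em light} if $\om_i=1$, and
{\em heavy} otherwise. The number $\sum_i(\om_i-1)$ is the {\em excess} of the
weights.
\end{defn}

\begin{defn}
For $m\ge0$ let $\beta=\beta_m$ be the function on $\mathbb R$ which equals
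$B(m,i)$ at every integer $i$ and is linear between consecutive integers. The
{\em radius} of a nonempty family $\cA$ of subsets of an $m$-element set is
the number $\rad\cA\in[0,m]$ such that $\beta(\rad\cA)=|\cA|$.
\end{defn}

The function $\beta$ vanishes on $(-\infty,-1]$, strictly increases on
$[-1,m]$, and equals $2^m$ on $[m,\infty)$. Its slope on $(i-1,i)$ is
$\binom mi$. Thus the slope is symmetric about $(m-1)/2$ and does not increase
as we move away from this point. Also
\begin{equation} \label{eq:sym}
\beta(x)+\beta(m-1-x)=2^m .
\end{equation}

The {\em neighborhood} of a family consists of all sets at Hamming distance at
most $1$ from some member. In the {\em simplicial order} sets are listed by
size, and sets of equal size are listed lexicographically.

\begin{theorem}[Harper, \cite{Harper}; see also \cite{Bol}] \label{th:harper}
Among all families of subsets of $[m]$ with a given number of members, the
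initial segment of the simplicial order has the smallest neighborhood.
\end{theorem}

We need the following standard consequence. The use of Harper's theorem in
problems of this kind goes back to Ahlswede and Katona \cite{AK}.

\begin{lemma} \label{lem:cross}
Let $\cA,\cA'$ be nonempty families of subsets of $[m]$, and let $D<m$ be an
integer. If $|A\cup A'|\le D$ for all $A\in\cA$ and $A'\in\cA'$, then
$\rad\cA+\rad\cA'\le D$.
\end{lemma}

\begin{prf}
Put $x=\rad\cA$, $x'=\rad\cA'$ and $i=\lfloor x\rfloor$. The initial segment
of size $|\cA|$ consists of all sets of size at most $i$ and the fraction
$x-i$ of the sets of size $i+1$. Its neighborhood contains all sets of size at
most $i+1$. By double counting, it also contains at least the fraction $x-i$
of the sets of size $i+2$. So by Theorem \ref{th:harper} the neighborhood of
$\cA$ has at least $\beta(x+1)$ members. By iteration, at least $\beta(x+s)$
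sets lie within distance $s$ of $\cA$, for every integer $s\ge0$.

The complement of any member of $\cA'$ is at distance at least $m-D$ from
$\cA$. Hence, by \eqref{eq:sym},
$$
\beta(x+m-D-1)\le 2^m-\beta(x')=\beta(m-1-x').
$$
Since $-1\le m-1-x'<m$, this gives $x+m-D-1\le m-1-x'$.
\end{prf}

\section{Several inequalities for binomial sums} \label{S3}

\begin{lemma} \label{lem:geom}
The following statements hold.
\begin{enumerate}
\item If $i\ge0$ and $M\ge4i+3$, then $2B(M,i)<\binom M{i+1}$.
\item If $i\ge1$ and $M\ge4i+1$, then $B(M,i)+B(M,i-1)<\binom M{i+1}$.
\end{enumerate}
\end{lemma}

\begin{prf}
{\bf 1.} For $l\le i$ we have $\binom M{l+1}\ge3\binom Ml$. It remains to sum
a geometric progression.

{\bf 2.} By Item {\bf 1}, $2B(M,i-1)<\binom Mi$. So the left hand side is less
than $2\binom Mi$. This is at most $\binom M{i+1}$, since
$M-i\ge3i+1\ge2(i+1)$.
\end{prf}

For a fixed integer $N\ge0$ we write
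$$
b(i)=B(N,i),\qquad
\kappa(i)=K(N+1,i)=\sum_{l=0}^{i}\binom N{\lfloor l/2\rfloor}.
$$
The last equality follows from Pascal's rule. Note that
$\kappa(N)=b(N)=2^N$.

\begin{lemma} \label{lem:kappa}
We have $\kappa(i)\le b(i)$ for $0\le i\le N$. If, in addition, $j\ge0$,
$N\ge2j+1$ and $r=\lfloor j/2\rfloor$, then
\begin{enumerate}
\item $\kappa(j)\le\binom N{r+1}\le\binom N{j+1}$, and the first inequality is
strict for $N\ge2$;
\item $\kappa(i)+\kappa(j)\le b(i)$ for $j<i<N$.
\end{enumerate}
\end{lemma}

\begin{prf}
Put $\delta(i)=b(i)-\kappa(i)$. The increment
$\delta(i)-\delta(i-1)=\binom Ni-\binom N{\lfloor i/2\rfloor}$ is nonnegative
if $i+\lfloor i/2\rfloor\le N$ and nonpositive otherwise. Therefore on any
subinterval of $\{0,\dots,N\}$ the minimum of $\delta$ is attained at an
endpoint. As $\delta(0)=\delta(N)=0$, the first assertion follows.

{\bf 1.} The second inequality holds because
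$r+1\le j+1\le\lceil N/2\rceil$. The first one is clear for $j=0$. If
$j=2r+1$, then $N\ge4r+3$ and $\kappa(j)=2B(N,r)$. If $j=2r\ge2$, then
$N\ge4r+1$ and $\kappa(j)=B(N,r)+B(N,r-1)$. In both cases Lemma \ref{lem:geom}
applies.

{\bf 2.} Here $N\ge2$, so $\kappa(j)\le\binom N{j+1}-1$ by Item {\bf 1}. It
suffices to show that $\delta\ge\binom N{j+1}-1$ at the endpoints $j+1$ and
$N-1$. For the second one, $\delta(N-1)=\binom N{\lfloor N/2\rfloor}-1$. For
the first one, observe that $\lfloor l/2\rfloor\le l-1<N/2$ for
$1\le l\le j+1$. Hence
$$
\kappa(j+1)\le1+\sum_{l=1}^{j+1}\binom N{l-1}=1+b(j),
$$
that is, $\delta(j+1)\ge\binom N{j+1}-1$.
\end{prf}

\begin{lemma} \label{lem:split}
Let $r\ge0$ and $0\le l\le r+1$. Let $H$ be a set of size $N+1$, and let
$R\subseteq H$ be such that both $R$ and $H\setminus R$ have at least $2r+1$
elements. If a family $\cA$ of subsets of $H$ has more than $b(l-1)$ members,
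then there are $P,Q\in\cA$ with $|P\setminus R|+|Q\cap R|\ge l$.
\end{lemma}

\begin{prf}
The family $\cA$ is nonempty. Let $\alpha$ and $\alpha'$ be the largest values
of $|P\setminus R|$ and $|Q\cap R|$ on $\cA$, and suppose that
$\alpha+\alpha'\le l-1$. Put $u=|H\setminus R|$ and $v=|R|$. By symmetry we
may assume that $\alpha\le\alpha'$. Then $2\alpha\le r$, so $u\ge4\alpha+1$.
Hence $B(u,\alpha)\le\binom u{\alpha+1}$; this is trivial for $\alpha=0$ and
follows from Lemma \ref{lem:geom} otherwise. By Pascal's rule,
$$
|\cA|\le B(u,\alpha)B(v,\alpha')
\le B(u,\alpha)B(v-1,\alpha')+\binom u{\alpha+1}B(v-1,\alpha'-1).
$$
Take a set with $u+v-1=N$ elements, split into parts of sizes $u$ and $v-1$.
The two summands count disjoint classes of its subsets of size at most
$\alpha+\alpha'$. Thus $|\cA|\le b(l-1)$, a contradiction.
\end{prf}

\section{Reductions to the weighted problem with even $d$} \label{S4}

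\subsection{From the rank to the weights}

The next reduction is due to Ahlswede, Aydinian and Khachatrian \cite{AAK3}.
We give a proof for completeness.

\begin{lemma} \label{lem:rank}
Let $k\le n$, and let $\cF\subseteq\{0,1\}^n$ be a nonempty $t$-intersecting
family with $\rk\cF\le k$. Then there are positive integer weights
$\om_1,\dots,\om_k$ with sum $n$ and an $(n-t)$-union family $\cG$ of subsets
of $[k]$ such that $|\cG|=|\cF|$.
\end{lemma}

\begin{prf}
Given disjoint sets of coordinates $X_1,\dots,X_q$, called blocks, let $A(x)$
be the set of all $i$ such that the vector $x$ vanishes on $X_i$.

{\bf 1.} We claim that any nonempty family of $(0,1)$-vectors of rank $q$
admits $q$ nonempty blocks such that all members vanish outside the blocks and
the map $x\mapsto A(x)$ is injective on the family. This is clear for $q=0$.

Let $q\ge1$, and let $V$ be the linear span of the family. Choose a nonzero
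nonnegative vector $v\in V$ with minimal support, and call this support $X_q$.
Every $u\in V$ supported in $X_q$ is a multiple of $v$. Indeed, otherwise we
may assume that $u$ has a positive entry and take
$\theta=\min\{v_i/u_i: u_i>0\}$. Then $v-\theta u$ is nonzero, nonnegative,
and has a smaller support.

So deleting the coordinates of $X_q$ gives a family of rank $q-1$. By
induction it has blocks $X_1,\dots,X_{q-1}$. Suppose that two distinct members
$x,y$ vanish on the same blocks among these. Then they agree outside $X_q$,
and $x-y$ is a nonzero multiple of $v$. Hence on $X_q$ one of them is
identically $0$ and the other is identically $1$. Thus $A(x)\ne A(y)$, and the
claim is proved.

{\bf 2.} Apply the claim to $\cF$; here $1\le q\le k$. Add all unused
coordinates to $X_1$, and then subdivide the blocks until there are exactly
$k$ of them. The map $x\mapsto A(x)$ remains injective. Put $\om_i=|X_i|$ and
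$\cG=\{A(x):x\in\cF\}$. The blocks with indices in $A(x)\cup A(y)$ contribute
nothing to $\langle x,y\rangle$, whence $t\le n-\om(A(x)\cup A(y))$.
\end{prf}

\subsection{From odd to even $d$}

The proof of the following lemma uses Kleitman's down-shifts \cite{Kleitman}.

\begin{lemma} \label{lem:odd}
If Theorem \ref{th:main} holds for all even $d$, then it holds for all $d$.
\end{lemma}

\begin{prf}
Let $d=2\rho+1\le k-2$. The right hand side of \eqref{eq:main} equals
$2B(k-2,\rho)+2B(k-2,\rho-e-1)$.

{\bf 1.} Suppose that all elements are heavy. Then $|A\cup A'|\le\rho$ for all
$A,A'\in\cG$. Theorem \ref{th:katona} and Lemma \ref{lem:kappa} give
$|\cG|\le K(k,\rho)\le B(k-1,\rho)\le2B(k-2,\rho)$.

{\bf 2.} Suppose that some element, say $k$, is light. Divide $\cG$ into two
classes according to the parity of $\om(A)$, and consider one class. For its
members the number $\om(A\triangle A')$ is even, and so it is at most $2\rho$.
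Deleting the element $k$ is injective on the class, because $\om_k=1$. We
obtain a family $\cA$ of subsets of $[k-1]$ of the same size as the class, in
which
\begin{equation} \label{eq:diam}
\om(A\triangle A')\le2\rho\quad\text{for all }A,A'\in\cA .
\end{equation}

Fix $i$, and replace by $A\setminus\{i\}$ every $A\in\cA$ for which
$A\setminus\{i\}\notin\cA$. This keeps the size of the family. It also keeps
\eqref{eq:diam}. Indeed, the symmetric difference of two sets can grow only if
exactly one of the new sets contains $i$. That set belonged to the old family
both with and without $i$, so the same symmetric difference occurred there.

After finitely many such operations the family becomes closed under taking
subsets. Since $A\cup A'=(A\setminus A')\triangle A'$, it is then a
$2\rho$-union family. The weights on $[k-1]$ have excess $e$, and
$2\rho\le(k-1)-2$. By the even case, each of the two classes has at most
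$B(k-2,\rho)+B(k-2,\rho-e-1)$ members.
\end{prf}

\section{Properties of the slices} \label{S5}

From now on, until the end of the proof of Theorem \ref{th:many}, $\cG$ is a
$d$-union family of subsets of $[k]$, where $d=2\rho\le k-2$ and the weights
have excess $e\ge1$. Let $L$ and $H$ be the sets of light and heavy elements.
Put
$$
m=|L|,\qquad N=|H|-1,\qquad W=\om(H)=N+e+1,\qquad \ga=d-m+1 .
$$
Since $k=m+N+1$ and every heavy weight is at least $2$, we have
\begin{equation} \label{eq:range}
\ga\le N<W/2 .
\end{equation}
For $P\subseteq H$ we write $\ol P=H\setminus P$.

\begin{defn}
The {\em slice} of $\cG$ over $P\subseteq H$ is the family
$\cG_P=\{A\subseteq L: A\cup P\in\cG\}$. Its {\em depth} is
$\ph(P)=\rho-\rad\cG_P$. If the slice is empty, then $\ph(P)=+\infty$.
\end{defn}

Put $G(s)=\beta_m(\rho-s)$ and $G(+\infty)=0$. Then $|\cG_P|=G(\ph(P))$.

\begin{lemma} \label{lem:depth}
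If $P,Q\subseteq H$ and $\om(P\cup Q)\ge\ga$, then
$\ph(P)+\ph(Q)\ge\om(P\cup Q)$.
\end{lemma}

\begin{prf}
We may assume that both slices are nonempty. Lemma \ref{lem:cross} applies to
them with $D=d-\om(P\cup Q)\le m-1$.
\end{prf}

\begin{lemma} \label{lem:G}
The function $G$ is nonincreasing, is convex on $[\ga/2,\infty)$, and
satisfies $G(s)+G(\ga-s)=2^m$. The function
$$
\Theta(s)=G(s)+G(W-s)
$$
is nonincreasing on $(-\infty,W/2]$.
\end{lemma}

\begin{prf}
We have $\rho-\ga/2=(m-1)/2$. So the identity is \eqref{eq:sym}, and $-G'(s)$
is a nonnegative nonincreasing function of $|s-\ga/2|$ away from the break
points. This gives the assertions about $G$. If $s\le W/2$, then
$|s-\ga/2|\le W-s-\ga/2$, because $\ga\le W$. Hence
$\Theta'(s)=G'(s)-G'(W-s)\le0$.
\end{prf}

We group the subsets of $H$ into $2^N$ complementary pairs.

\begin{defn}
The {\em depth} and the {\em value} of a pair $\pi=\{P,\ol P\}$ are
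$$
p(\pi)=\min\{\ph(P),\ph(\ol P)\},\qquad \val\pi=|\cG_P|+|\cG_{\ol P}| .
$$
\end{defn}

Thus $|\cG|=\sum_\pi\val\pi$. This is the expansion which we estimate.

\begin{lemma} \label{lem:pair}
If $s\le p(\pi)$ and $s\le W/2$, then $\val\pi\le\Theta(s)$.
\end{lemma}

\begin{prf}
Put $p=p(\pi)$. By Lemma \ref{lem:depth}, $\ph(P)+\ph(\ol P)\ge W$. If
$p\le W/2$, it follows that $\val\pi\le\Theta(p)$. If $p>W/2$, then
$\val\pi\le2G(W/2)=\Theta(W/2)$. It remains to use the monotonicity of
$\Theta$.
\end{prf}

The conjectured maximum has an expansion of the same shape.

\begin{denote}
Let $\ell_1\le\ell_2\le\dots\le\ell_{2^N}$ be the list in which every integer
$l\in\{0,\dots,N\}$ occurs $\binom Nl$ times. Thus $\ell_\nu\le i$ if and only
if $\nu\le b(i)$.
\end{denote}

\begin{lemma} \label{lem:target}
$\sum_{\nu=1}^{2^N}\Theta(\ell_\nu)=B(k-1,\rho)+B(k-1,\rho-e-1)$.
\end{lemma}

\begin{prf}
By Vandermonde's identity,
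\begin{align*}
\sum_{l=0}^N\binom Nl B(m,\rho-l)&=B(m+N,\rho),\\
\sum_{l=0}^N\binom Nl B(m,\rho-W+l)&=B(m+N,\rho-W+N).
\end{align*}
Here $m+N=k-1$ and $W-N=e+1$.
\end{prf}

\section{Comparing the depth vectors} \label{S6}

The following vector plays the role of the rank vector of \cite{BG}, and we
use the same order by partial sums; see also \cite{MOA}.

\begin{defn}
The {\em depth vector} of $\cG$ is $(r_0,\dots,r_N)$, where $r_0+\dots+r_i$ is
the number of pairs of depth less than $i+1$ for $i<N$, and
$r_0+\dots+r_N=2^N$. For two vectors of the same length we write $x\le^*y$ if
$x_0+\dots+x_i\le y_0+\dots+y_i$ for every $i$.
\end{defn}

\begin{lemma} \label{lem:count}
Let $i$ be an integer with $0\le i\le N$ and $2i+2\ge\ga$. Then every set $P$
with $\ph(P)<i+1$ has at most $i$ elements, and at most $\kappa(i)$ pairs have
depth less than $i+1$.
\end{lemma}

\begin{prf}
Let $\ph(P)<i+1$ and $\ph(Q)<i+1$. If $|P\cup Q|\ge i+1$, then
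$\om(P\cup Q)\ge2i+2\ge\ga$, which contradicts Lemma \ref{lem:depth}. Hence
$|P\cup Q|\le i$, and in particular $|P|\le i$. By Theorem \ref{th:katona}
there are at most $K(N+1,i)=\kappa(i)$ such sets. Every pair of depth less
than $i+1$ contains one of them.
\end{prf}

\begin{theorem} \label{th:few}
If $\ga\le0$, that is, $d<m$, then \eqref{eq:main} holds.
\end{theorem}

\begin{prf}
Lemma \ref{lem:depth} with $P=Q$ shows that all depths are nonnegative. By
Lemmas \ref{lem:count} and \ref{lem:kappa},
$$
(r_0,\dots,r_N)\le^*\left(\tbinom N0,\dots,\tbinom NN\right).
$$
Number the pairs $\pi_1,\dots,\pi_{2^N}$ in order of nondecreasing depth. We
claim that $\ell_\nu\le p(\pi_\nu)$. This is clear if $p(\pi_\nu)\ge N$.
Otherwise, for $i=\lfloor p(\pi_\nu)\rfloor$ we have
$\nu\le r_0+\dots+r_i\le b(i)$, and so $\ell_\nu\le i$.

Now Lemma \ref{lem:pair} and \eqref{eq:range} give
$\val\pi_\nu\le\Theta(\ell_\nu)$. We sum over $\nu$ and apply Lemma
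\ref{lem:target}.
\end{prf}

For $\ga\ge1$ the termwise comparison can fail, even for an optimal family.

\begin{exam}
Let $\om=(2,2,1,1,1,1)$ and $d=4$, so that $\ga=1$, $N=1$ and $W=4$. Let $\cG$
consist of all $16$ subsets of $L$. Its two pairs have values $16$ and $0$,
whereas $\Theta(\ell_1)=11$ and $\Theta(\ell_2)=5$.
\end{exam}

\section{Proof of the conjecture} \label{S7}

In this section we consider the case $\ga\ge1$. Put
$j=\lfloor(\ga-1)/2\rfloor$ and $r=\lfloor j/2\rfloor$. By \eqref{eq:range},
\begin{equation} \label{eq:j}
2j+1\le\ga\le2j+2,\qquad N\ge2j+1 .
\end{equation}

\begin{defn}
A pair is {\em low} if its depth is less than $j+1$. A pair is {\em middle} if
one of its sets has exactly $\lfloor(N+1)/2\rfloor$ elements.
\end{defn}

\begin{lemma} \label{lem:middle}
There are at most $\kappa(j)$ low pairs and at least $\kappa(j)$ middle pairs.
Both sets of a middle pair have at least $j+1$ elements, and no middle pair is
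low.
\end{lemma}

\begin{prf}
The bound for low pairs is Lemma \ref{lem:count} with $i=j$. The number of
middle pairs is $\binom N{(N-1)/2}$ for odd $N$ and $\binom{N+1}{N/2}$ for even
$N$. In both cases it is at least $\binom N{\lfloor N/2\rfloor}$, and so at
least $\kappa(j)$ by Lemma \ref{lem:kappa}. Finally,
$\lfloor(N+1)/2\rfloor\ge j+1$ by \eqref{eq:j}, while a low pair contains a set
with at most $j$ elements by Lemma \ref{lem:count}.
\end{prf}

Let $\pi_1,\dots,\pi_\lambda$ be the low pairs in order of nondecreasing depth.
By Lemma \ref{lem:kappa} we have $\lambda\le\kappa(j)\le b(j)$ and
$\kappa(j)\le b(r+1)$. Therefore
\begin{equation} \label{eq:ell}
\ell_\nu\le j\quad\text{and}\quad\ell_\nu\le r+1\qquad
\text{for }\nu\le\lambda .
\end{equation}
We call a low pair $\pi_\nu$ {\em exceptional} if $p(\pi_\nu)<\ell_\nu$. The
next lemma shows that any middle pair compensates for it.

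\begin{lemma} \label{lem:comp}
If $\pi_\nu$ is exceptional and $\sigma$ is a middle pair, then
$$
\val\pi_\nu+\val\sigma\le\Theta(\ell_\nu)+\Theta(j+1).
$$
\end{lemma}

\begin{prf}
Put $a=p(\pi_\nu)$, $l=\ell_\nu$ and $\sigma=\{R,\ol R\}$. Then
$a<l\le j<\ga/2$.

{\bf 1.} The family $\cA=\{P\subseteq H:\ph(P)\le a\}$ contains a set from
each of the pairs $\pi_1,\dots,\pi_\nu$. Hence $|\cA|\ge\nu>b(l-1)$. Both $R$
and $\ol R$ have at least $j+1\ge2r+1$ elements, and $l\le r+1$ by
\eqref{eq:ell}. By Lemma \ref{lem:split} there are $P,Q\in\cA$ such that
$|P\setminus R|+|Q\cap R|\ge l$.

{\bf 2.} Put $x=\ph(R)$ and $y=\ph(\ol R)$. Both $\om(R)$ and $\om(\ol R)$ are
at least $2j+2\ge\ga$. So Lemma \ref{lem:depth} applies to $R,P$ and to
$\ol R,Q$, and gives
$$
x\ge\om(R)+2|P\setminus R|-a,\qquad y\ge\om(\ol R)+2|Q\cap R|-a .
$$
Consequently,
\begin{equation} \label{eq:xy}
x\ge\ga-a,\qquad y\ge\ga-a,\qquad x+y\ge W+2l-2a .
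\end{equation}

{\bf 3.} The function $G$ is convex and nonincreasing on $[\ga-a,\infty)$,
since $\ga-a>\ga/2$. By \eqref{eq:xy} and the inequality $a<l$ we have
$x+y-(\ga-a)\ge W-\ga+l$. Hence
\begin{align*}
\val\sigma=G(x)+G(y)&\le G(\ga-a)+G\bigl(x+y-(\ga-a)\bigr)\\
&\le G(\ga-a)+G(W-\ga+l).
\end{align*}
This remains valid if $x$ or $y$ is infinite. By Lemma \ref{lem:pair},
$$
\val\pi_\nu\le G(a)+G(W-a)\le G(a)+G(W-l).
$$

{\bf 4.} By Lemma \ref{lem:G}, $G(a)+G(\ga-a)=2^m=G(l)+G(\ga-l)$. So adding
the two estimates of Item {\bf 3} yields
$$
\val\pi_\nu+\val\sigma\le\Theta(l)+\Theta(\ga-l).
$$
Finally, $j+1\le\ga-l\le W/2$ by \eqref{eq:j} and \eqref{eq:range}. Thus
$\Theta(\ga-l)\le\Theta(j+1)$.
\end{prf}

\begin{theorem} \label{th:many}
If $\ga\ge1$, that is, $d\ge m$, then \eqref{eq:main} holds.
\end{theorem}

\begin{prf}
Let $\mu$ be the number of exceptional pairs, so that
$\mu\le\lambda\le\kappa(j)$. By Lemma \ref{lem:middle} we can assign to them
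distinct middle pairs, none of which is low. Denote these by
$\pi_{\lambda+1},\dots,\pi_{\lambda+\mu}$. Number the remaining pairs
$\pi_{\lambda+\mu+1},\dots,\pi_{2^N}$ in order of nondecreasing depth. We
estimate three groups of terms.

{\bf 1.} If $\pi_\nu$ is low and not exceptional, then
$\val\pi_\nu\le\Theta(\ell_\nu)$ by Lemma \ref{lem:pair}.

{\bf 2.} Let $\pi_\nu$ be exceptional, and let $\pi_{\nu'}$ be the middle pair
assigned to it. By Lemma \ref{lem:kappa},
$$
\nu'\le2\kappa(j)\le b(j)+\binom N{j+1}=b(j+1).
$$
Hence $\ell_{\nu'}\le j+1\le W/2$. Lemmas \ref{lem:comp} and \ref{lem:G} give
$$
\val\pi_\nu+\val\pi_{\nu'}\le\Theta(\ell_\nu)+\Theta(\ell_{\nu'}).
$$

{\bf 3.} Let $\nu>\lambda+\mu$. We claim that $\ell_\nu\le p(\pi_\nu)$. This
is clear if $p(\pi_\nu)\ge N$. Otherwise put $i=\lfloor p(\pi_\nu)\rfloor$.
Then $j<i<N$, because $\pi_\nu$ is not low. All of $\pi_1,\dots,\pi_\nu$,
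except possibly the $\mu$ assigned middle pairs, have depth less than $i+1$.
By Lemmas \ref{lem:count} and \ref{lem:kappa},
$$
\nu\le\kappa(i)+\mu\le\kappa(i)+\kappa(j)\le b(i),
$$
whence $\ell_\nu\le i$. The claim is proved, and Lemma \ref{lem:pair} gives
$\val\pi_\nu\le\Theta(\ell_\nu)$.

Every index occurs in exactly one of these estimates. Summing them, we get
$|\cG|\le\sum_\nu\Theta(\ell_\nu)$, and Lemma \ref{lem:target} finishes the
proof.
\end{prf}

\noindent{\scshape Proof of Theorem \ref{th:main}.}
By Lemma \ref{lem:odd} we may assume that $d=2\rho$. If $e=0$, then the right
hand side of \eqref{eq:main} is $B(k-1,\rho)+B(k-1,\rho-1)=K(k,d)$, and
Theorem \ref{th:katona} applies. If $e\ge1$, we use Theorem \ref{th:few} or
Theorem \ref{th:many}. \hfill$\Box$

\begin{cons}
Conjecture \ref{h1} holds. For all $1\le k,t\le n$,
$$
J_t(n,k)=\begin{cases}
2^{k-1}, & t\le n-k+1,\\
K(k-1,n-t)+K(k-1,2k-n-t-2), & t\ge n-k+2.
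\end{cases}
$$
\end{cons}

\begin{prf}
Let $\cF$ be a largest $t$-intersecting family of rank at most $k$, and let
$\cG$ be given by Lemma \ref{lem:rank}. The weights have excess $e=n-k$.

If $t\ge n-k+2$, then $d=n-t\le k-2$. Theorem \ref{th:main} and \eqref{eq:D}
give $|\cF|\le|\cD_{(n,k,t)}|$, and the family $\cD_{(n,k,t)}$ attains this
bound.

The case $t\le n-k+1$ is the known one, and we recall the argument. Since
$n-t<n$, the family $\cG$ contains no two complementary sets, so
$|\cF|\le2^{k-1}$. Equality holds for the family of all vectors with
$x_1=\dots=x_{n-k+1}=1$.
\end{prf}

\end{document}
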